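# A short proof that intuitionistic fixed points are conservative over set theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arai proved that a fixed point of a strictly positive operator can be added conservatively to any set theory containing a weak base theory $\mathsf{BS}$. The foundation schema is extended to the new language, and the logic for the new predicate is intuitionistic. His proof is an ordinal analysis. We give a short, self-contained proof by Kleene realizability with a many-valued application. It needs no cut elimination, ordinal notations, truth definitions or forcing. It also works under weaker hypotheses, which cover Heyting arithmetic and finitely iterated fixed points.

## 1. Introduction

### The theorem

The logic throughout is intuitionistic predicate logic with equality, and $\neg\varphi$ means $\varphi\to\bot$. A classical theory is identified with the set of its theorems, so it has excluded middle for formulas of its own language.

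Let $T$ be a theory in a countable language $L$, with a distinguished $L$-formula $y\prec x$. Let $Q$ be a new unary predicate. Let $\Phi(Q,x)$ be *strictly positive*, meaning that $Q$ does not occur in the antecedent of any implication. The theory $\mathrm{FiX}^i(T)$ consists of $T$, the axiom

$$\forall x\,(Q(x)\leftrightarrow\Phi(Q,x)),$$

and the following schema for all formulas $\varphi$ of $L\cup\{Q\}$, with parameters:

$$\forall x\,\big(\forall y\,(y\prec x\to\varphi(y))\to\varphi(x)\big)\to\forall x\,\varphi(x).\tag{Ind}$$

For set theories, $\prec$ is $\in$ and (Ind) is the foundation schema. Arai's classical set theory $\mathsf{BS}$ consists of extensionality, the foundation schema, and closure under nine rudimentary operations. These include $\{x,y\}$, $\bigcup x$ and $x\setminus y$. We do not need the other six.

**Theorem A** (Arai [3]). *For every set theory $T\supseteq\mathsf{BS}$, the theory $\mathrm{FiX}^i(T)$ is conservative over $T$.*

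We prove a more general statement.

**Theorem B.** *Let $T$ be a classical or intuitionistic theory with the following properties.*

1. *$T$ proves* (Ind) *for all $L$-formulas.*
2. *$L$ has closed terms $0,1,2,\dots$ that are provably pairwise distinct. It has function symbols $\langle\cdot,\cdot\rangle,\pi_0,\pi_1$ with $T\vdash\pi_i\langle x_0,x_1\rangle=x_i$.*
3. *For some $L$-formula $u\mathrel\varepsilon z$, read as membership, $T$ proves that an empty set, singletons and binary unions exist.*

*Then $\mathrm{FiX}^i(T)$ is conservative over $T$.*

*Proof of Theorem A from Theorem B.* Take $\varepsilon$ to be $\in$. Condition 3 is witnessed by $x\setminus x$, $\{x,x\}$ and $\bigcup\{x,y\}$. Extend $T$ by definitions of the numerals $0=\emptyset$ and $n+1=\{n\}$, the Kuratowski pair, and its projections, which take the value $\emptyset$ on non-pairs. The resulting classical theory $T'$ is conservative over $T$, and each of its formulas is equivalent to a formula of $T$. So $T'$ satisfies conditions 1–3, and $\mathrm{FiX}^i(T)\subseteq\mathrm{FiX}^i(T')$. ∎

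### Earlier proofs

To my knowledge, [3] contains the only published proof of Theorem A. It develops syntax and partial truth in $\mathsf{BS}$, builds a class-sized notation system, and proves transfinite induction for its initial segments. It then carries out a Gentzen–Takeuti reduction of proofs in nine cases.

More is known over Heyting arithmetic $\mathsf{HA}$. Buchholz [5], Arai [1], and Rüede and Strahm [12] proved conservativity for restricted classes of operators or sentences. Arai [2] proved the full result by infinitary cut elimination. Granberg Olsson and Leigh [7] reproved it by combining three tools:

- realizability in the logic of partial terms;
- a hierarchy of partial satisfaction predicates;
- a conservation theorem of van den Berg and van Slooten [4], itself proved by forcing and computation relative to an oracle.

### What is new

The contributions are the proof and the generality of Theorem B.

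Realizers carry their own witnesses. This turns a strictly positive operator into one that uses the fixed point only universally, and such an operator has a definable fixed point. That idea comes from [5, 12]. The obstacle is that the theorems of $T$ need not be realized. A realizer of $\forall x\exists y\,A$ must choose a $y$, and $T$ may have no way to choose. The usual remedy is forcing, whose difficulties in this setting are discussed in [3, §1].

We instead let the realizer return *all* suitable $y$. Each $L$-formula is then realized exactly when it is true. One elementary lemma supplies both the application relation and the fixed point. No syntax, recursion theory or theory of finite sequences is developed inside $T$, and no result from the papers above is assumed.

Several ingredients have precedents. The realizability clauses adapt Kleene's [8]. Many-valued computation over abstract structures goes back to Moschovakis [10], and realizability by inhabited sets of witnesses appears in Lifschitz [9]. Nondeterministic realizability is studied by Cohen, Abreu Faro and Tate [6]. Lemma 1 is a variant of the familiar definition of an inductive class by derivations. Lemma 2 is a form of Reynolds's defunctionalization [11]. The formula $F$ in Lemma 3 follows the Digression in [3, §1]. Lemma 4 is a many-valued version of the canonical realizers in [4].

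From now on $T$ satisfies conditions 1–3. Iterated pairing gives provably injective tuples $\langle\vec x\rangle$ of each fixed length. The empty tuple is $0$.

## 2. Existential operators have definable fixed points

Let $X$ be a relation symbol. Call a formula *existential in $X$* if it is built by $\wedge,\vee,\exists$ from atoms $X(\vec t\,)$ and arbitrary $X$-free formulas. Such formulas are monotone in $X$.

**Lemma 1.** *Let $S$ extend $T$, possibly in a larger language, and let $X$ be a new relation symbol. If $\theta(X,\vec x)$ is existential in $X$, where $\vec x$ matches the arity of $X$, then some formula $I(\vec x)$ of the language of $S$ satisfies*
$$S\vdash I(\vec x)\leftrightarrow\theta(I,\vec x).$$

*Proof.* For a formula $\eta(X)$, write $\eta(z)$ for the result of replacing each $X(\vec t\,)$ by $\langle\vec t\,\rangle\mathrel\varepsilon z$. Call $z$ *supported* if
$$\forall\vec x\,\big(\langle\vec x\rangle\mathrel\varepsilon z\to\theta(z,\vec x)\big).$$
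An empty set is supported. By monotonicity, so is a union of two supported sets. Let $I(\vec x)$ say that $\langle\vec x\rangle$ belongs to some supported set.

If $z$ witnesses $I(\vec x)$, then $\theta(z,\vec x)$, and hence $\theta(I,\vec x)$ by monotonicity.

For the converse, every $\eta$ that is existential in $X$ satisfies
$$S\vdash\eta(I)\to\exists z\,(z\text{ is supported}\wedge\eta(z)).$$
This follows by induction on $\eta$. For $X$-free formulas take $z$ empty. For atoms use the definition of $I$. For $\wedge$ take a union. The cases $\vee$ and $\exists$ are immediate.

So $\theta(I,\vec x)$ gives a supported $z$ with $\theta(z,\vec x)$. Then $z\cup\{\langle\vec x\rangle\}$ is supported by monotonicity, and $I(\vec x)$ follows. ∎

We never need $I$ to be the least fixed point.

## 3. Many-valued application

Add to $L$ a ternary relation symbol $\mathrm{App}$, and write $e\cdot a$ for the class $\{b:\mathrm{App}(e,a,b)\}$. Classes are only abbreviations for formulas. An equation between classes means that they have the same members.

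A *program* is a class $\{b:\theta\}$, where $\theta$ is a formula of $L\cup\{\mathrm{App}\}$ that is existential in $\mathrm{App}$. Parameters are allowed. Every class defined by an $L$-formula is a program, and so is $s\cdot t$ for terms $s,t$. If $P,R$ are programs, $t$ is a term and $\theta$ is existential in $\mathrm{App}$, then the following are also programs:

$$P\cup R,\qquad\{t(\vec a):\theta(\vec a)\},\qquad\bigcup\{R(\vec a):\theta(\vec a)\},\qquad P\cdot R:=\bigcup\{e\cdot a:e\in P,\ a\in R\}.$$

In the metatheory, list as $\theta_0,\theta_1,\dots$ all formulas existential in $\mathrm{App}$ whose free variables are among $e,a,b$. Let $T^+$ consist of $T$, the schema (Ind) for $L\cup\{\mathrm{App}\}$, and, for each $i$, the axiom

$$\pi_0e=i\to\big(\mathrm{App}(e,a,b)\leftrightarrow\theta_i(e,a,b)\big).\tag{1}$$

**Lemma 2.**

(a) *$T^+$ is conservative over $T$.*

(b) *For each program $P(f,a,\vec p)$, with all parameters shown, there is a term $t=t(\vec p)$ such that $T^+\vdash t\cdot a=P(t,a,\vec p)$.*

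*Proof.* (a) A given proof uses (1) only for $i\le n$, for some $n$. Lemma 1 provides an $L$-formula which, when substituted for $\mathrm{App}$, makes

$$\mathrm{App}(e,a,b)\leftrightarrow\bigvee_{i\le n}\big(\pi_0e=i\wedge\theta_i(e,a,b)\big)$$

provable in $T$. Make this substitution throughout the proof. The instances of (1) become theorems of $T$ because the numerals are distinct. The instances of (Ind) become theorems of $T$ by condition 1. Formulas of $L$ are unchanged.

(b) Choose $i$ so that $\theta_i$ is $\exists\vec p\,\big(\pi_1e=\langle\vec p\rangle\wedge b\in P(e,a,\vec p)\big)$. Put $t=\langle i,\langle\vec p\rangle\rangle$ and apply (1). ∎

When $f$ does not occur in $P$, we write $\lambda a.P$ for this $t$. It is an ordinary $L$-term in the variables $\vec p$, and $T^+\vdash(\lambda a.P)\cdot a=P$.

## 4. Realizability

Let $F(e,x)$ be a formula of $L\cup\{\mathrm{App}\}$, to be chosen in Lemma 3. For each formula $\varphi$ of $L\cup\{Q\}$ we define a formula $e\mathrel{\mathbf r}\varphi$ of $L\cup\{\mathrm{App}\}$, read "$e$ realizes $\varphi$". For a class $P$ we use the abbreviation

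$$P\Vdash\varphi\quad:\equiv\quad\exists b\,(b\in P)\ \wedge\ \forall b\,(b\in P\to b\mathrel{\mathbf r}\varphi).$$

The clauses are:

$$
\begin{aligned}
e\mathrel{\mathbf r}A\ &:\equiv\ A\qquad(A\text{ an atomic }L\text{-formula or }\bot),\\
e\mathrel{\mathbf r}Q(t)\ &:\equiv\ F(e,t),\\
e\mathrel{\mathbf r}(\varphi_0\wedge\varphi_1)\ &:\equiv\ (\pi_0e\mathrel{\mathbf r}\varphi_0)\wedge(\pi_1e\mathrel{\mathbf r}\varphi_1),\\
e\mathrel{\mathbf r}(\varphi_0\vee\varphi_1)\ &:\equiv\ (\pi_0e=0\vee\pi_0e=1)\wedge\textstyle\bigwedge_{i<2}(\pi_0e=i\to\pi_1e\mathrel{\mathbf r}\varphi_i),\\
e\mathrel{\mathbf r}(\varphi\to\psi)\ &:\equiv\ \forall a\,\big((a\mathrel{\mathbf r}\varphi)\to(e\cdot a\Vdash\psi)\big),\\
e\mathrel{\mathbf r}\forall x\,\varphi(x)\ &:\equiv\ \forall x\,\big(e\cdot x\Vdash\varphi(x)\big),\\
e\mathrel{\mathbf r}\exists x\,\varphi(x)\ &:\equiv\ \pi_1e\mathrel{\mathbf r}\varphi(\pi_0e).
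\end{aligned}
$$

Bound variables are renamed to avoid clashes. The definition commutes with substitution of terms.

**Lemma 3.** *$F$ can be chosen so that $T^+\vdash\big(e\mathrel{\mathbf r}Q(x)\big)\leftrightarrow\big(e\mathrel{\mathbf r}\Phi(Q,x)\big)$.*

*Proof.* Treat $F$ for the moment as a new relation symbol. Let $u,v,w$ stand for pairs of variables, with $u=(e,x)$.

No antecedent in $\Phi$ contains $Q$. The clauses therefore show that $e\mathrel{\mathbf r}\Phi(Q,x)$ is built from $F$-free formulas and atoms $F(s,t)$ using only $\wedge$, $\forall$, and implications with $F$-free antecedent. Every formula $\eta$ built in this way is logically equivalent to
$$\alpha\wedge\forall v\,(\beta\to F(v))$$
for some $F$-free $\alpha,\beta$, where $v$ is fresh and does not occur in $\alpha$. They are given recursively as follows, with $A$ denoting an $F$-free formula.

| formula | its $\alpha$ | its $\beta$ |
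|---|---|---|
| $A$ | $A$ | $\bot$ |
| $F(s,t)$ | $0=0$ | $v=(s,t)$ |
| $\eta\wedge\eta'$ | $\alpha\wedge\alpha'$ | $\beta\vee\beta'$ |
| $\forall y\,\eta$ | $\forall y\,\alpha$ | $\exists y\,\beta$ |
| $A\to\eta$ | $A\to\alpha$ | $A\wedge\beta$ |

So it suffices to solve
$$F(u)\leftrightarrow\alpha(u)\wedge\forall v\,\big(\beta(u,v)\to F(v)\big).\tag{2}$$
Lemma 1, applied to $T^+$, gives a formula $I$ with
$$I(u,w)\leftrightarrow u=w\vee\exists v\,\big(\beta(u,v)\wedge I(v,w)\big).$$
Put $F(u):\equiv\forall w\,(I(u,w)\to\alpha(w))$. Unfolding $I$ once gives
$$F(u)\leftrightarrow\alpha(u)\wedge\forall v\,\big(\beta(u,v)\to\forall w\,(I(v,w)\to\alpha(w))\big),$$
which is (2). ∎

Fix this $F$. The next lemma is where we need application to be many-valued.

**Lemma 4.** *For each $L$-formula $A$ there is a program $[A]$, with parameters among the free variables of $A$, such that $T^+$ proves*

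$$\text{(i)}\ \ (e\mathrel{\mathbf r}A)\to A,\qquad\qquad\text{(ii)}\ \ A\to([A]\Vdash A).$$

*Proof.* Put $[A]=\{0\}$ if $A$ is atomic or $\bot$. With $a,b$ fresh, put

$$
\begin{aligned}
[A_0\wedge A_1]&=\{\langle a,b\rangle:a\in[A_0],\ b\in[A_1]\},\\
[A_0\vee A_1]&=\textstyle\bigcup_{i<2}\{\langle i,a\rangle:A_i\wedge a\in[A_i]\},\\
[\exists x\,A]&=\{b:\exists x\,\exists a\,(b=\langle x,a\rangle\wedge A\wedge a\in[A])\},\\
[\forall x\,A]&=\{\lambda x.[A]\},\\
[A\to B]&=\{\lambda a.[B]\}.
\end{aligned}
$$

These are programs, since a program may contain arbitrary $L$-formulas. We prove (i) and (ii) together by induction on the formula. The atomic case is trivial.

*Cases $\wedge,\vee,\exists$.* For (i), apply the induction hypothesis to the components of $e$. For (ii), the induction hypothesis shows that every member of the displayed class is a realizer, and that the class is inhabited if the formula holds.

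*Case $\forall$.* If $e\mathrel{\mathbf r}\forall x\,A$, then each $e\cdot x$ contains a realizer of $A(x)$, so $A(x)$ holds by (i). Conversely, if $\forall x\,A$, then $(\lambda x.[A])\cdot x=[A]\Vdash A$ for every $x$ by (ii).

*Case $\to$.* Suppose $e\mathrel{\mathbf r}(A\to B)$ and $A$. By (ii), some $a$ realizes $A$. Then $e\cdot a$ contains a realizer of $B$, so $B$ holds by (i). Conversely, suppose $A\to B$ and $a\mathrel{\mathbf r}A$. Then $A$ holds by (i), hence $B$ holds, and $(\lambda a.[B])\cdot a=[B]\Vdash B$ by (ii). ∎

## 5. Soundness

**Lemma 5.** *Suppose $\varphi$ is derivable in $\mathrm{FiX}^i(T)$ from hypotheses $\gamma_1,\dots,\gamma_n$. Let $g_1,\dots,g_n$ be distinct fresh variables. Then there is a program $P$ such that*

$$T^+\vdash\ \bigwedge_{j}(g_j\mathrel{\mathbf r}\gamma_j)\ \to\ (P\Vdash\varphi).$$

*Proof.* We use induction on a natural deduction derivation, and reason in $T^+$ under the assumptions $g_j\mathrel{\mathbf r}\gamma_j$.

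**Logical rules.** The definition of $\Vdash$ gives the following principle. If $\theta(\vec a)$ holds for some $\vec a$, and $R(\vec a)\Vdash\psi$ for every such $\vec a$, then $\bigcup\{R(\vec a):\theta(\vec a)\}\Vdash\psi$.

Each row below follows directly from this principle, the relevant clause for $\mathbf r$, and the equation $(\lambda a.P)\cdot a=P$. The set-builder expressions bind only the fresh variables $a,b$.

| rule | induction hypothesis | conclusion |
|---|---|---|
| hypothesis | none | $\{g_j\}\Vdash\gamma_j$ |
| $\wedge$I | $P\Vdash\varphi_0$ and $R\Vdash\varphi_1$ | $\{\langle a,b\rangle:a\in P,\ b\in R\}\Vdash\varphi_0\wedge\varphi_1$ |
| $\wedge$E | $P\Vdash\varphi_0\wedge\varphi_1$ | $\{\pi_ia:a\in P\}\Vdash\varphi_i$ |
| $\vee$I | $P\Vdash\varphi_i$ | $\{\langle i,a\rangle:a\in P\}\Vdash\varphi_0\vee\varphi_1$ |
| $\vee$E | $P\Vdash\varphi_0\vee\varphi_1$, and $R_i(g)\Vdash\psi$ whenever $g\mathrel{\mathbf r}\varphi_i$ | $\bigcup_{i<2}\bigcup\{R_i(\pi_1a):a\in P,\ \pi_0a=i\}\Vdash\psi$ |
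| $\to$I | $P(g)\Vdash\psi$ whenever $g\mathrel{\mathbf r}\varphi$ | $\{\lambda g.P\}\Vdash\varphi\to\psi$ |
| $\to$E | $P\Vdash\varphi\to\psi$ and $R\Vdash\varphi$ | $P\cdot R\Vdash\psi$ |
| $\forall$I | $P(x)\Vdash\varphi(x)$ for all $x$ | $\{\lambda x.P\}\Vdash\forall x\,\varphi$ |
| $\forall$E | $P\Vdash\forall x\,\varphi$ | $P\cdot\{t\}\Vdash\varphi(t)$ |
| $\exists$I | $P\Vdash\varphi(t)$ | $\{\langle t,a\rangle:a\in P\}\Vdash\exists x\,\varphi$ |
| $\exists$E | $P\Vdash\exists x\,\varphi$, and $R(x,g)\Vdash\psi$ whenever $g\mathrel{\mathbf r}\varphi(x)$ | $\bigcup\{R(\pi_0a,\pi_1a):a\in P\}\Vdash\psi$ |
| $\bot$E | $P\Vdash\bot$, which is contradictory | $P\Vdash\psi$ |

In $\forall$I and $\exists$E, the eigenvariable condition ensures that the induction hypothesis holds for all $x$.

It remains to treat the axioms. By $\forall$I we may omit their initial universal quantifiers. If a term $t$ realizes an axiom, we take $P=\{t\}$.

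**Axioms in $L$.** The theorems of $T$, including the equality axioms for $L$, are covered by Lemma 4(ii).

**Axioms for $Q$.** Let $\mathrm{id}=\lambda b.\{b\}$. The equality axiom $x=y\to(Q(x)\to Q(y))$ is realized by $\lambda a.\{\mathrm{id}\}$. By Lemma 3, the axiom $Q(x)\leftrightarrow\Phi(Q,x)$ is realized by $\langle\mathrm{id},\mathrm{id}\rangle$.

**The schema (Ind).** Write $\psi(x)$ for $\forall y\,(y\prec x\to\varphi(y))$. Let $s(f)$ be the term $\lambda y.\{\lambda c.(f\cdot y)\}$. By Lemma 2(b) there is a term $t=t(h)$ with
$$t\cdot x=(h\cdot x)\cdot\{s(t)\}.$$

Suppose $h\mathrel{\mathbf r}\forall x\,(\psi(x)\to\varphi(x))$. We prove $t\cdot x\Vdash\varphi(x)$ for all $x$ by (Ind) in $T^+$.

Assume $t\cdot y\Vdash\varphi(y)$ for all $y\prec x$. For any $y$ and $c$, if $c\mathrel{\mathbf r}(y\prec x)$, then $y\prec x$ by Lemma 4(i), and so $t\cdot y\Vdash\varphi(y)$. By the definition of $s$, this says that $s(t)\mathrel{\mathbf r}\psi(x)$. Since $h\cdot x\Vdash\psi(x)\to\varphi(x)$, the row $\to$E gives $t\cdot x\Vdash\varphi(x)$, as required.

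Hence $t\mathrel{\mathbf r}\forall x\,\varphi(x)$, and $\lambda h.\{t(h)\}$ realizes this instance of (Ind). ∎

**Proof of Theorem B.** Let $A$ be an $L$-sentence provable in $\mathrm{FiX}^i(T)$. By Lemma 5, $T^+$ proves $P\Vdash A$ for some program $P$. In particular it proves $\exists e\,(e\mathrel{\mathbf r}A)$. Then $T^+\vdash A$ by Lemma 4(i), and $T\vdash A$ by Lemma 2(a). ∎

This also completes the proof of Theorem A.

## 6. Iteration and arithmetic

If $T$ satisfies conditions 1–3, then so does $\mathrm{FiX}^i(T)$ in the language $L\cup\{Q\}$. Theorem B can therefore be applied repeatedly. Every finite iteration of the construction is conservative over $T$, even when each operator uses the earlier fixed points in arbitrary positions.

Theorem B also applies to $\mathsf{HA}$, formulated with symbols for the primitive recursive functions. Let $u\mathrel\varepsilon z$ say that the $u$-th binary digit of $z$ is $1$. Let $y\prec x$ be $x=y+1$, so that (Ind) is equivalent to ordinary induction. The same proof thus gives the theorem of [2], that finitely iterated strictly positive fixed points are conservative over $\mathsf{HA}$.
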